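# Multiplicity one for the reductive Wan–Zhang models and their higher-rank analogues over local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove multiplicity one, for all irreducible representations, for the three reductive strongly tempered spherical pairs of Wan and Zhang. This includes the pair attached to $\mathrm{GSp}_6\times \mathrm{GSp}_4$. We also treat $(\mathrm{GL}_{n+2}\times \mathrm{GL}_2,\ \mathrm{GL}_n\times \mathrm{GL}_2)$ for every $n$, unitary analogues of unbounded rank, and non-quasi-split forms. The results hold over every local field of characteristic different from 2, including $\mathbb R$ and $\mathbb C$.

## 1. Introduction

### Known results

Wan and Zhang [WZ] study ten strongly tempered spherical pairs. The subgroup is reductive in three of them:

1. $(\mathrm{GL}_4\times \mathrm{GL}_2,\ \mathrm{GL}_2\times \mathrm{GL}_2)$,
2. $(\mathrm{GU}_4\times \mathrm{GU}_2,\ (\mathrm{GU}_2\times \mathrm{GU}_2)^0)$,
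3. $(\mathrm{GSp}_6\times \mathrm{GSp}_4,\ (\mathrm{GSp}_2\times \mathrm{GSp}_4)^0)$.

The superscript $0$ means that the two multipliers agree. The multiplicity results of [WZ] concern tempered representations.

For arbitrary irreducible representations, Ge [Ge1] proved multiplicity one for Model 1 and for the quasi-split Model 2, over non-Archimedean fields of characteristic zero. Over those fields it is also known for Model 4 (see [GMZ, §1.1]), Model 5 [GMZ], and the split Models 6–10 [Ge2]. To my knowledge it was open for Model 3, and for Models 1–3 over Archimedean fields.

For $\mathrm{GL}_n\times \mathrm{GL}_2\subset \mathrm{GL}_{n+2}$ with $n\ge3$, the results I know of require the representation of $\mathrm{GL}_2$ to be a character. That is the uniqueness of linear periods [JR, AG], recently proved for all twists [LP1, LP2]. The case $n=1$ is contained in [AGRS, SZ1].

### New results

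Let $F$ be a local field of characteristic $\neq2$. Representations are smooth and admissible. For Archimedean $F$ they are Casselman–Wallach representations, tensor products are completed, and functionals are continuous.

Consider the following triples $(\mathcal G,K,H)$. In each, $H$ is a block-diagonal subgroup of $\mathcal G$, and $\kappa:H\to K$ is the projection to the second block.

* **(L)** $\mathcal G=\mathrm{GL}_{n+2}(F)$, $K=\mathrm{GL}_2(F)$, $H=\mathrm{GL}_n(F)\times \mathrm{GL}_2(F)$, for any $n\ge1$.
* **(L′)** $\mathcal G=\mathrm{GL}_{n+1}(\mathbb D)$, $K=\mathbb D^\times$, $H=\mathrm{GL}_n(\mathbb D)\times\mathbb D^\times$, for any $n\ge1$. Here $\mathbb D$ is the quaternion division algebra over $F$.
* **(U)** $\mathcal G=\mathrm{GU}(V_1\perp W)$, $K=\mathrm{GU}(W)$, $H=(\mathrm{GU}(V_1)\times \mathrm{GU}(W))^0$. Here $V_1$ and $W$ are Hermitian spaces of dimensions $n$ and $2$ over a quadratic field extension $E/F$, subject to the following conditions.
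  * If $F$ is non-Archimedean, $n$ is even. If moreover $n=4$, then $V_1$ is hyperbolic or $W$ is anisotropic.
  * If $F=\mathbb R$, then $V_1$ is hyperbolic, or $V_1$ is definite, or $W$ is definite.
* **(S)** $\mathcal G=\mathrm{GSp}_6(F)$, $K=\mathrm{GSp}_4(F)$, $H=(\mathrm{GSp}_2\times \mathrm{GSp}_4)^0(F)$, or the corresponding similitude groups of any Hermitian $\mathbb D$-spaces $V_1,W$ of dimensions $1,2$.

For $n=2$, case (U) allows all Hermitian planes. Embed $H$ in $\mathcal G\times K$ by $h\mapsto(h,\kappa(h))$.

**Theorem 1.** *In each of these cases, all irreducible representations $\pi$ of $\mathcal G$ and $\tau$ of $K$ satisfy*
$$\dim\operatorname{Hom}_H(\pi\boxtimes\tau,\mathbb C)\le1 .$$

Twisting $\pi$ and $\tau$ gives, for example,
$$\dim\operatorname{Hom}_{\mathrm{GL}_n(F)\times \mathrm{GL}_2(F)}(\pi,\eta\boxtimes\tau)\le1$$
for every $n$, every character $\eta$, and all irreducible $\pi$ and $\tau$.

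Theorems A and B of [Ge1] are the cases (L) and (U) with $n=2$, hyperbolic planes and $p$-adic $F$. Theorem 1 adds Model 3, unbounded rank, non-quasi-split forms, Archimedean fields and odd characteristic. With the results quoted above, it completes multiplicity one for the quasi-split forms of all ten Wan–Zhang models over $p$-adic fields. No claim is made for the unitary cases not listed in (U).

### Method

We use the Gelfand–Kazhdan criterion, but we do not classify closed orbits. We map $g\in\mathcal G$ to its lower right block. By the exceptional isomorphisms, the space of such blocks is $\mathfrak{so}(J_0)\times J_0$ up to trivial summands, where $J_0$ is a quadratic space of dimension 3 or 5. The known distribution theorem for special orthogonal groups, applied to this space, handles all but a small closed set. A homogeneity estimate handles that set. The proof does not use the results of [Ge1].

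On the dense stratum of Models 1 and 2, the reduction to matrix pairs appears in [Ge1]. The homogeneity method goes back to [JR]. Our Archimedean version of it and our weight count on slices follow [SZ1].

## 2. Tools

Manifolds are analytic over $F$. Generalized functions are dual to test densities, and distributions are dual to test functions. We identify the two using invariant measures. For Archimedean $F$, "tempered" means continuous on the Schwartz space, and it implies finite order. For non-Archimedean $F$, both conditions are vacuous.

Fix $a\in F^\times$, a uniformizer if $F$ is non-Archimedean and $a=1/2$ otherwise. Let $\rho=|a|_F<1$ be the factor by which $a$ scales Haar measure on $F$.

**(P) Submersion principle** (Harish-Chandra). Let $p:X\to Y$ be a surjective submersion whose fibres are the orbits of a group $\Gamma$, with submersive orbit maps. Then $p^*$ identifies generalized functions on $Y$ with $\Gamma$-invariant generalized functions on $X$. For any action, an invariant generalized function can be restricted to a submanifold transversal to the orbits, and restriction commutes with taking supports.

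**(D) Dilations.** Let $t\ne0$ be a generalized function on a neighbourhood of $M\times\{0\}$ in $M\times F^r$, supported on $M\times\{0\}$. If $t(m,a^{w_1}x_1,\dots,a^{w_r}x_r)=c\,t(m,x)$ with all $w_i>0$, then
$$|c|\ge\rho^{-\sum w_i}.$$
Indeed, $t$ is locally a finite sum of terms $t_\alpha\otimes\partial^\alpha\delta_0$, with only $\alpha=0$ in the non-Archimedean case. The dilation multiplies such a term by $\rho^{-\sum w_i}a^{-\sum\alpha_iw_i}$.

**(E) Extension.** Let $t$ be a generalized function on $M\times(F^r\setminus0)$ with $t(m,a^2x)=c\,t(m,x)$ and $|c|<\rho^{-2r}$. Then $t$ has a unique extension to $M\times F^r$ satisfying the same equation. The extension is supported in the closure of the support of $t$.

To see this, choose $\eta\in C_c^\infty(F^r\setminus0)$ with $\sum_{j\in\mathbb Z}\eta(a^{-2j}x)=1$, and form $\sum_j\eta(a^{-2j}x)\,t$. On a test function $\phi$, the $j$-th term equals
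$$(c\rho^{2r})^j\,\langle t,\ \eta(x)\phi(m,a^{2j}x)\rangle .$$
It vanishes for $j\ll0$ and decays geometrically as $j\to+\infty$. Uniqueness follows from (D).

Our main external input is the following theorem.

**Theorem A** (Waldspurger, Sun–Zhu, Mezer). *Let $\mathsf V$ be a nondegenerate quadratic space of dimension $d$ over $F$. Let $\epsilon\in \mathrm O(\mathsf V)$ have determinant $(-1)^{\lfloor(d+1)/2\rfloor}$. Then every $\mathrm{SO}(\mathsf V)$-invariant distribution on $\mathfrak{so}(\mathsf V)\times\mathsf V$ is invariant under*
$$(Z,v)\mapsto(-\epsilon Z\epsilon^{-1},-\epsilon v).$$

For $p$-adic fields this is [Wa], a variant of [AGRS]. For all non-Archimedean fields of characteristic $\ne2$, see [M, §3]. For Archimedean fields it is proved for tempered distributions in [SZ1, SZ2], and it then holds for all distributions by [AG, §4]. It remains true after adding a parameter manifold with trivial action, as one sees by testing on product functions.

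## 3. A uniform set-up

Define an $F$-algebra $R$ with an involution and an automorphism $\iota$ as follows.

| type | $R$ | involution | $\iota$ | rank of $W$ |
|---|---|---|---|---|
| L | $F\times F$ | swap | swap | 2 |
| L′ | $\mathbb D\times\mathbb D$ | $(x,x')\mapsto(\bar x',\bar x)$ | swap | 1 |
| U | $E$ | conjugation | conjugation | 2 |
| S | $M_2(F)$ or $\mathbb D$ | standard | identity | 2 |

Let $V=V_1\perp W$, where $V_1$ and $W$ are free nondegenerate Hermitian $R$-modules and $V_1$ has rank $n$. In type S, $n=1$. Write $*$ for adjoints, and put
$$\mathcal G=\{g\in\operatorname{End}_R V: g^*g=\lambda(g)\in F^\times\},\qquad K=\mathrm{GU}(W),\qquad U=\mathrm U(V_1).$$
Let $H$ be the stabilizer of $W$ in $\mathcal G$, so that $U=\ker\kappa$. These are the groups of Theorem 1, except that in types L and L′ each of $\mathcal G,K,H$ has an extra direct factor $F^\times$. We let that factor act trivially on representations.

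Put $\mathcal B=\operatorname{Hom}_R(W,V_1)$ and $N=\dim_F\mathcal B$. Thus $N=4n$ in types L and U, and $N=8$ in type S.

We use Witt's theorem in the following form. Two $R$-linear maps into a nondegenerate Hermitian module, with the same kernel and the same pulled-back form, are conjugate under its isometry group. The orbit maps are submersive. At an injective map, the map taking it to its pulled-back form is a submersion.

**The anti-involution.** Choose orthogonal bases of $V_1$ and $W$ whose Gram entries lie in $F^\times$. Apply $\iota$ entrywise and set $\sigma(g)=\iota(g^*)$. This is an $F$-linear anti-involution of $\operatorname{End}_RV$ and of $\operatorname{End}_RW$. It commutes with $*$ and preserves $\mathcal G$, $K$, $H$ and $\lambda$.

The group $(H\times H)\rtimes\langle\sigma\rangle$ acts on $X=\mathcal G\times K$, with $H\times H$ acting by left and right translation. On any manifold with an action of this group, call a generalized function *odd* if it is $H\times H$-invariant and $\sigma$ acts on it by $-1$.

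**Theorem 2.** *Every odd tempered generalized function on $X$ is zero. Equivalently, every $H$-bi-invariant tempered distribution on $\mathcal G\times K$ is $\sigma$-invariant.*

We prove Theorem 2 in §§4–6 and deduce Theorem 1 in §7.

**Exceptional isomorphisms.** Let $J$ be the space of self-adjoint elements of $\operatorname{End}_RW$. A computation with $2\times2$ matrices, or in $\mathbb D$, gives the following standard facts.

We have $J=F\oplus J_0$, where the traceless part $J_0$ has dimension 5 in type S and dimension 3 otherwise. The map $v\mapsto v^2$ is a nondegenerate $F$-valued quadratic form on $J_0$, and
$$\operatorname{End}_RW=Z(R)\oplus J_0\oplus[J_0,J_0],\qquad \operatorname{ad}:[J_0,J_0]\xrightarrow{\ \sim\ }\mathfrak{so}(J_0).\tag{1}$$
For $\beta=z+v\in F\oplus J_0$, put
$$\operatorname{tr}\beta=2z,\qquad\det\beta=z^2-v^2,\qquad\chi(\beta)=(\operatorname{tr}\beta,\det\beta)\in F^2 .$$
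Then $\beta^2-(\operatorname{tr}\beta)\beta+\det\beta=0$. The element $\beta$ is invertible if and only if $\det\beta\neq0$, and nilpotent if and only if $\chi(\beta)=0$.

**Lemma 3.** *Every distribution on $\operatorname{End}_RW$ that is invariant under conjugation by $K$ is $\sigma$-invariant.*

*Proof.* An anisotropic $v\in J_0$ lies in $K$, and it acts on $J_0$ as minus the reflection in $v$. Hence the image of $K$ contains $\mathrm{SO}(J_0)$. We apply Theorem A to (1), with $Z(R)$ as a parameter.

In type S, $\sigma=*$ acts by $(Z,v)\mapsto(-Z,v)$. This is the case $d=5$, $\epsilon=-1$.

In the other types, let $D\mapsto D^\#$ be the map which is the identity on $Z(R)$ and $-1$ on the other two summands of (1). It fixes the distribution, by the case $d=3$, $\epsilon=1$. In type L′ we have $\sigma(D)=D^\#$.

In types L and U, $D^\#$ is the adjugate of $D$, and $\sigma(D)=\Sigma^{-1}D^t\Sigma$, where $\Sigma$ is the Gram matrix of $W$. Hence $\sigma(D)=k_0D^\#k_0^{-1}$ with $k_0=\Sigma^{-1}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. This $k_0$ lies in $K$, with multiplier $1/\det\Sigma$. ∎

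**The hypotheses.** Call $V_1$ *large* if some injective $b\in\mathcal B$ has $b^*b=0$. In that case every $\beta\in J$ equals $B^*B$ for an injective $B$. Indeed, choose $b'$ with $b'^*b'=0$ and $b^*b'=1$, and take $B=b+\frac12b'\beta$.

The cases of Theorem 1 have the following two properties.

* **(C1)** Either $\kappa$ is surjective, or $F=\mathbb R$, $V_1$ is definite and $W$ is indefinite.
* **(C2)** At least one of the following holds:
  1. $J$ has no nonzero nilpotent element;
  2. $V_1$ is large;
  3. the type is S, or $V_1$ is anisotropic;
  4. the type is L or U, and $n\le3$.

For (C1), every element of $F^\times$ is a multiplier of $V_1$, except possibly when $F=\mathbb R$ and one of $V_1,W$ is definite. In the non-Archimedean unitary case this holds because $n$ is even, so scaling the form preserves its discriminant. If $W$ is definite, its multipliers are positive, so $\kappa$ is again surjective.

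For (C2), condition 1 holds in type L′, where $J\cong\mathbb D$. It also holds for anisotropic $W$, because $\beta^2=0$ gives $\langle\beta w,\beta w\rangle=0$. Condition 2 holds in type L for $n\ge4$. It holds in type U for hyperbolic $V_1$ with $n\ge4$, and for non-Archimedean $F$ with $n\ge6$. The remaining cases satisfy 3 or 4.

## 4. The corner map

Write $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ according to $V=V_1\perp W$. Define
$$p:X\to Y=F^\times\times\operatorname{End}_RW\times K,\qquad p(g,k)=(\lambda(g),D,k).$$
Let $K\times K$ and $\sigma$ act on $Y$ by
$$(k_1,k_2)(\mu,D,k)=\Big(\mu\tfrac{\lambda(k_1)}{\lambda(k_2)},\ k_1Dk_2^{-1},\ k_1kk_2^{-1}\Big),\qquad\sigma(\mu,D,k)=(\mu,\sigma D,\sigma k).$$
The group $H\times H$ acts through $\kappa\times\kappa$. Then $p$ is equivariant, and it is constant on the orbits of $\Gamma=U\times U$. The measure $|\mu|_F^{-\frac12\dim_F\operatorname{End}_RW}\,d^\times\mu\,dD\,dk$ on $Y$ is invariant.

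For $y=(\mu,D,k)$, put
$$\beta(y)=1-\mu^{-1}D^*D\in J,\qquad\varphi_y(w,w')=\mu\langle w,w'\rangle-\langle Dw,Dw'\rangle .$$
We regard $\beta$ and $\chi=\chi(\beta)$ as functions on $Y$ and on $X$. Since $D^*D$ and $DD^*$ have the same characteristic polynomial, the function $\chi$ and the open set $Y^\times=\{\beta\ne0\}$ are invariant under $H\times H$ and $\sigma$. On $X$ we have $B^*B=\mu\beta$. That is, $B$ pulls the form of $V_1$ back to $\varphi_y$.

**Lemma 4.** *Let $O\subset F^2$ be open. Let $t$ be an odd generalized function on $\chi^{-1}(O)\subset Y$, supported in the closure of $p(X)$. Then $t$ vanishes where $\beta\neq0$. If $\kappa$ is surjective, then $t=0$.*

*Proof.* Multiplying by $\phi\circ\chi$ with $\phi\in C_c^\infty(O)$ and extending by zero, we may assume that $t$ is defined on all of $Y$.

The submanifold $\{k=1\}$ is $\sigma$-stable and meets every $K\times K$-orbit transversally. By (P) and Lemma 3, every $K\times K$-invariant generalized function on $Y$ is $\sigma$-invariant. This proves the lemma when $\kappa$ is surjective.

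Otherwise, by (C1), we may assume that $F=\mathbb R$, $V_1$ is positive definite, and $V$ has signature $(n+1,1)$. Then $\lambda(\mathcal G)=\mathbb R_{>0}$, and $\kappa(H)=K^+=\{\lambda>0\}$ has index two in $K$. The sum of the four translates of $t$ by $(K/K^+)^2$ is $K\times K$-invariant and odd, so it is zero.

Now $t$ is supported where $\mu>0$ and $\varphi_y$ is positive semidefinite. The element $(k_1,k_2)$ multiplies $\mu$ by $\lambda(k_1)/\lambda(k_2)$ and replaces $\varphi_y$ by $\lambda(k_1)\varphi_y(k_2^{-1}\,\cdot,k_2^{-1}\,\cdot)$. So the four translates have disjoint supports in $Y^\times$, and each vanishes there. ∎

### 4.1. The injective locus

The set $Y^\circ=\{\mu\in\lambda(\mathcal G)\}$ is open and closed in $Y$. By Witt's theorem applied to $g|_W$, the quotient of $X$ by the right-hand copy of $U$ is the manifold
$$\{(y,B)\in Y^\circ\times\mathcal B:\ B^*B=\mu\beta(y)\}.\tag{2}$$

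Let $X^{\rm inj}$ be the open set where $B$ is injective. This condition says $gW\cap W=0$, so it is stable under $H\times H$ and $\sigma$. By (2) and Witt's theorem, $p|_{X^{\rm inj}}$ is a submersion whose fibres are single $\Gamma$-orbits. If $V_1$ is large, its image is $Y^\circ$.

The set $X^{\rm inj}$ contains the locus $\det\beta\ne0$. The image of that locus is open and closed in $\{\det\beta\ne0\}\subset Y$, because the isometry class of a nondegenerate form is locally constant.

### 4.2. The rank-one locus

Put $Y_1=\{\beta\ne0,\ \det\beta=0\}\subset Y$. It is empty in type L′, so we exclude that type in this subsection. Let $X_1\subset p^{-1}(Y_1)$ be the set of points at which $p$ is not submersive. Put $Y_1'=Y_1\cap p(X\setminus X_1)$. All three sets are invariant.

Let $y_0\in Y_1$. The form $\varphi_{y_0}$ is nonzero and degenerate. The Gram–Schmidt process gives a neighbourhood $\Omega$ of $y_0$ and a basis $e_1(y),e_2(y)$ of $W$, analytic in $y\in\Omega$, in which
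$$\varphi_y=\operatorname{diag}(\alpha,f(y)),\qquad\alpha\in F^\times\text{ constant},\qquad f(y_0)=0.$$
Thus $Y_1\cap\Omega=\{f=0\}$. In types L and U, $\det\beta$ is $f$ times an invertible function.

At $y_0$ we have $D^*De_2=\mu e_2$, so $De_2\neq0$. The derivative of $f$ at $y_0$ in the direction $\dot D$ is $-\langle De_2,\dot De_2\rangle-\langle\dot De_2,De_2\rangle$, which is not identically zero. After shrinking, we may therefore write $\Omega=\Omega_0\times I$ with second coordinate $f\in I\subset F$. We also take $\Omega$ to be inside $Y^\circ$ or disjoint from it.

Suppose $p^{-1}(\Omega)\ne\emptyset$. In (2), use $U$ to move $Be_1(y)$ to a fixed vector $v_1$ of length $\alpha$. Put $V'=v_1^\perp\subset V_1$, $U'=\mathrm U(V')$ and $q'(v)=\langle v,v\rangle$. The remaining datum is $v=Be_2(y)\in V'$, subject to $q'(v)=f(y)$.

Hence $\Gamma$-invariant generalized functions on $p^{-1}(\Omega)$ correspond to $U'$-invariant ones on $\Omega_0\times q'^{-1}(I)$, and $p$ becomes
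$$\Omega_0\times q'^{-1}(I)\to\Omega_0\times I,\qquad(s,v)\mapsto(s,q'(v)).\tag{3}$$

In this model $X_1=\{v=0\}$. So $X_1$ is a closed submanifold of $p^{-1}(Y^\times)$. It submerses onto an open and closed subset of $Y_1$, and the fibres are single $\Gamma$-orbits. The set $Y_1'$ is the part of $p(X_1)$ where $q'$ has a nontrivial zero. In particular, $Y_1'$ is empty in type S, where $V'=0$, and it is empty when $V_1$ is anisotropic.

The fibres of $X_1\to Y_1$ carry canonical measures. Give $\operatorname{Lie}\Gamma$ the sum of the trace forms of its two factors. The stabilizer of $(g,k)\in X_1$ is $\{(u,g^{-1}ug):u\in U'\}$, and the form is nondegenerate on its Lie algebra. It therefore induces a nondegenerate form on each tangent space of the orbit, and so an invariant measure.

Let $p_!\phi$ denote the integral of $\phi|_{X_1}$ along the fibres. The operator $p_!$ commutes with $H\times H$ and $\sigma$, since these normalize $\Gamma$ and preserve the trace form.

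**Lemma 5.** *Let $\mathcal O\subset Y^\times$ be open and invariant. Let $T$ be an odd generalized function on $p^{-1}(\mathcal O)$, supported over $Y_1$.*

*(a) There is a unique generalized function $t$ on $\mathcal O$, supported in $Y_1'$, such that $T=p^*t$ outside $X_1$. It is odd.*

*(b) Suppose that $T$ is nonzero, has finite order, and is supported on $X_1$. View it as a distribution using any smooth positive invariant measure. Then there are a monomial $P$ in $\det\beta$ and $\overline{\det\beta}$ (with $P=1$ for non-Archimedean $F$), and a nonzero distribution $t$ on the closed submanifold $\mathcal O\cap p(X_1)$ of $\mathcal O$, such that*
$$\langle PT,\phi\rangle=\langle t,p_!\phi\rangle .$$
*This equation determines $t$, and $t$ is odd.*

*Proof.* (a) Uniqueness is clear, and it implies oddness. It also reduces existence to the model (3). If $q'$ has no nontrivial zero, then $T$ vanishes outside $X_1$, and we take $t=0$.

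Otherwise (3) is a surjective submersion on $\{v\ne0\}$. It suffices to show that $T$ is a pullback there, since the support condition on $t$ then follows from that on $T$. In type U the fibres are $U'$-orbits, and (P) applies.

In type L, write $v=(x,x')\in F^\ell\times(F^\ell)^*$, so that $U'=\mathrm{GL}_\ell(F)$ and $q'(v)=x'(x)$.

Suppose $\ell\ge2$. By (P), $T=p^*t$ on $\{x\ne0,\ x'\ne0\}$, and this set maps onto $\Omega$. Restrict $T-p^*t$ to the transversal $x=(1,0,\dots,0)$. The restriction is supported on $x'=0$ and is invariant under dilating $x'_2,\dots,x'_\ell$. So it vanishes by (D). The same argument applies on the other axis.

Suppose $\ell=1$. By (P), $T=p^*t_1$ on $\{x\ne0\}$ and $T=p^*t_2$ on $\{x'\neq0\}$, with $t_1,t_2$ defined on $\Omega$. Apply Theorem A to the hyperbolic plane, after a cutoff in $q'$. It shows that $T$ is invariant under $x\leftrightarrow x'$; compare [Pr, Lemma 4.6]. Hence $t_1=t_2$.

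(b) We first find $P$ such that $PT$ is a nonzero distribution on the submanifold $X_1$, that is, has no transversal derivatives. For non-Archimedean $F$, and when $V'=0$, take $P=1$.

Otherwise, all monomials of high degree annihilate $T$, because $T$ has finite order. Choose $P$ of maximal degree with $PT\ne0$. In the model (3), $PT$ is annihilated by $q'$ and $\overline{q'}$.

Pairing $PT$ with a test function on $\Omega_0$ gives a $U'$-invariant distribution supported at $0\in V'$. By complete reducibility, such a distribution is determined by its values on the $U'$-invariant polynomials on the real vector space $V'$. These are the polynomials in $q'$ and $\overline{q'}$. So the distribution is a multiple of $\delta_0$, as required.

Now apply (P) to $X_1\to p(X_1)$ to obtain $t$. It is unique because $p_!$ is surjective, and therefore it is odd. ∎

## 5. Reduction to the nilpotent locus

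**Proposition 6.** *Every odd generalized function $T$ of finite order on $X$ is supported on $\{\chi=0\}$.*

*Proof.* By §4.1 and (P), over $\{\det\beta\neq0\}$ we have $T=p^*t$, where $t$ is extended by zero outside the image of $p$. This $t$ is odd, so it vanishes by Lemma 4.

Let $\mathcal O=\{\chi\ne0\}\subset Y^\times$. The restriction of $T$ to $p^{-1}(\mathcal O)$ is now supported over $Y_1$. Lemma 5(a) and Lemma 4 show that it is supported on $X_1$. If it were nonzero, Lemma 5(b) would give a nonzero odd distribution on $\mathcal O$ supported in $p(X)$. This contradicts Lemma 4. ∎

## 6. The nilpotent locus

### 6.1. Linearization

Identify $b\in\mathcal B$ with $\xi=\left(\begin{smallmatrix}0&b\\-b^*&0\end{smallmatrix}\right)$. Put
$$X^\flat=H\times K\times\mathcal B,\qquad Y^\flat=K\times K\times J,\qquad p^\flat(h,k,b)=(\kappa(h),k,b^*b).$$
On these spaces $\beta$ denotes $b^*b$ and the last coordinate, respectively, and $\chi=\chi(\beta)$.

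Let $O_0\subset F^2$ be a small polydisc around $0$. Where $\chi\in O_0$, the eigenvalues of $\beta$ and of $\xi^2$ are small, so square roots can be defined by the binomial series. Put
$$\omega(b)=\xi+\sqrt{1+\xi^2}=\begin{pmatrix}\sqrt{1-bb^*}&b\\-b^*&\sqrt{1-b^*b}\end{pmatrix}\in \mathrm U(V),$$
$$\Psi(h,k,b)=(h\,\omega(b),k),\qquad\Phi(k',k,\beta)=(\lambda(k'),\,k'\sqrt{1-\beta},\,k).$$
Then $p\Psi=\Phi p^\flat$, and both maps preserve $\beta$.

*Over $O_0$, the maps $\Psi:X^\flat\to X$ and $\Phi:Y^\flat\to Y$ are isomorphisms.* The inverse of $\Phi$ is given by $k'=D(1-\beta)^{-1/2}$, which satisfies $k'^*k'=\mu$.

For $\Psi$, take this $k'$ and put $b=-(k'^{-1}C)^*$. The relation $CC^*+DD^*=\mu$ gives $b^*b=\beta$. So the bottom row of $g$ is $k'$ times the bottom row of $\omega(b)$. Hence $h=g\,\omega(b)^{-1}$ preserves $V_1$ and lies in $H$. These formulas invert $\Psi$. For Archimedean $F$ all these maps are Nash maps. Under $\Psi$, the block $B$ is injective if and only if $b$ is.

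Write $k_i=\kappa(h_i)$. The transported actions on $X^\flat$ are
$$(h_1,h_2)(h,k,\xi)=(h_1hh_2^{-1},\,k_1kk_2^{-1},\,h_2\xi h_2^{-1}),\qquad\sigma(h,k,\xi)=(\sigma h,\,\sigma k,\,\sigma(h\xi h^{-1})).$$
On $Y^\flat$ the same formulas hold with $k_i,k',\beta$ in place of $h_i,h,\xi$. These formulas define actions on all of $X^\flat$ and $Y^\flat$. They are linear on the fibres $\mathcal B$ and $J$, and they preserve the nondegenerate quadratic forms $q(b)=\operatorname{tr}(b^*b)$ and $\det\beta$.

Using $\Psi$ and $\Phi$, we identify generalized functions supported on $\{\chi=0\}$ on $X$ with those on $X^\flat$, and likewise for $Y$ and $Y^\flat$. This preserves temperedness. Indeed, for $\phi\in C_c^\infty(O_0)$ equal to 1 near $0$, multiplication by $\phi\circ\chi$ maps Schwartz functions continuously to Schwartz functions on $\chi^{-1}(O_0)$.

Let $\mathcal T$ be the space of odd tempered generalized functions on $X^\flat$. By Proposition 6, Theorem 2 will follow once we show that $\mathcal T=0$.

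*Every $T\in\mathcal T$ is supported on $\{\chi=0\}$.* Since $\mathcal T$ is stable under dilations of $b$, it suffices to check this over $O_0$. There we multiply by a cutoff in $\chi$, transport to $X$, and apply Proposition 6.

### 6.2. Homogeneity

**Lemma 7.** *If $\mathcal T\neq0$, then some nonzero $T\in\mathcal T$ satisfies*
$$T(h,k,ab)=c\,T(h,k,b)\qquad\text{with}\qquad|c|\le\rho^{-N/2}.\tag{4}$$

*Proof.* The group acts on the fibres by isometries of $q$. So $\mathcal T$ is stable under the Fourier transform in $b$ defined by $q$ and an additive character $\psi$. All elements of $\mathcal T$ are supported on $\{q=0\}$.

Let $F$ be non-Archimedean. Since $N$ is even, the Weil representation attached to $q$ is a representation of $\mathrm{SL}_2(F)$, and it preserves $\mathcal T$. Upper unipotent matrices act by multiplication by $\psi(zq)$, hence trivially on $\mathcal T$. Their conjugates generate $\mathrm{SL}_2(F)$, so the whole group acts trivially. The element $\operatorname{diag}(a,a^{-1})$ sends $T(b)$ to $\pm\rho^{N/2}T(ab)$. This gives (4).

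Let $F$ be Archimedean, and let $\Delta$ be the Laplacian of the real quadratic form $\operatorname{Re}q$. The operators
$$\mathbf e=\tfrac12\operatorname{Re}q,\qquad\mathbf f=-\tfrac12\Delta,\qquad\mathbf h=(\text{Euler operator in }b)+\tfrac12\dim_{\mathbb R}\mathcal B$$
form an $\mathfrak{sl}_2$-triple acting on $\mathcal T$. By finite order, $\mathbf e$ is locally nilpotent. By Fourier transform, so is $\mathbf f$.

Choose $T\ne0$ with $\mathbf eT=0$, and $r$ with $\mathbf f^rT=0$. Then
$$0=\mathbf e^r\mathbf f^rT=r!\,\mathbf h(\mathbf h-1)\cdots(\mathbf h-r+1)T .$$
So $\mathbf h$ has an eigenvector in $\mathcal T$ with an eigenvalue $j\ge0$. It satisfies (4) with $c=a^j\rho^{-N/2}$. ∎

**Lemma 8.** *Any $T\in\mathcal T$ satisfying (4) is supported on $\{b^*b=0,\ \ker b\ne0\}$.*

*Proof.* We also regard $T$ as a generalized function on $X$.

If $V_1$ is large, then $\kappa$ is surjective by (C1). By §4.1, $T|_{X^{\rm inj}}$ is the pullback of an odd generalized function on $Y^\circ$. By Lemma 4, $T$ vanishes on $X^{\rm inj}$. If $V_1$ is not large, no injective $b$ has $b^*b=0$.

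In either case it remains to show that $T$ vanishes where $\beta\neq0$. Under condition 1 of (C2) this is clear, since $T$ is supported where $\beta$ is nilpotent. In the other cases we apply Lemma 5 with $\mathcal O=\{\chi\in O_0,\ \beta\ne0\}$. Lemma 4 does not apply directly to this open set, so we will use homogeneity to extend across $\beta=0$.

*Step 1: the generalized function $t$ of Lemma 5(a) is zero.*

Under condition 2, this holds because $T$ vanishes on $X^{\rm inj}$, which submerses onto $Y^\circ$. Under condition 3, it holds because $Y_1'$ is empty.

Under condition 4, regard $t$ as defined on $K\times K\times(J\setminus0)$ and supported on $\{\chi=0\}$. The map $p^\flat$ intertwines $b\mapsto ab$ with $\beta\mapsto a^2\beta$. The uniqueness in Lemma 5(a) therefore gives $t(a^2\beta)=c\,t(\beta)$. Here $\dim J=4$ and $N=4n\le12$, so
$$|c|\le\rho^{-6}<\rho^{-2\dim J}.$$
By (E), $t$ extends across $\beta=0$. The extension is odd by uniqueness. It is supported in $\{\chi=0\}$ and in the closure of $p(X)$. Lemma 4 gives $t=0$.

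*Step 2.* By Step 1, the restriction of $T$ to $\{\beta\ne0\}$ is supported on $X_1$. Suppose it is nonzero. Apply Lemma 5(b) with the measure $dh\,dk\,db$, obtaining $P$ and a nonzero odd $t$.

The generalized function $PT$ satisfies (4) with a constant $c'$ such that $|c'|\le|c|$. Dilation commutes with $\Gamma$ and preserves $X_1$, so it preserves the canonical measures defining $p_!$. Hence, for test functions $\phi$,
$$\langle t,\phi(a^{-2}\beta)\rangle=c'\rho^N\langle t,\phi\rangle .$$
As a generalized function on $K\times K\times(J\setminus0)$, $t$ therefore satisfies
$$t(a^2\beta)=c'\rho^{N-2\dim J}\,t(\beta).$$
Since $|c'|\rho^N\le\rho^{N/2}<1$, (E) applies again. As in Step 1, Lemma 4 gives $t=0$, a contradiction. ∎

### 6.3. The last stratum

**Lemma 9.** *Any $T\in\mathcal T$ satisfying (4) is zero.*

*Proof.* Put $M=H\times K$. The generalized function $T$ is invariant under $h\mapsto uh$ for $u\in U$. Since $U$ is normal in $H$, (P) shows that it is also invariant under $h\mapsto hu$. Combining this with the action of $(1,u)$, we see that $T$ is invariant under $U$ acting on $\mathcal B$ alone.

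Suppose $T\ne0$. Choose $(m_0,b_0)$ in its support with $\dim_F\ker b_0$ minimal. By Lemma 8, $b_0^*b_0=0$ and $\ker b_0\neq0$. By minimality, near $(m_0,b_0)$ the support lies in $M\times Z$, where
$$Z=\{b:\ b^*b=0,\ \ker b\cong\ker b_0\}.$$
By Witt's theorem, $Z$ is a submanifold, and $b\mapsto\ker b$ is a submersion from $Z$ to a Grassmannian whose fibres are the $U$-orbits.

*Claim.* There is a cocharacter $u$ of $U$ with the following properties. The action $\gamma(z)b=z\,u(z)b$ of $F^\times$ on $\mathcal B$ fixes $b_0$ and has weights in $\{0,1,2\}$. The sum $w_0$ of its weights on the $F$-space $T_{b_0}(Ub_0)$ satisfies $w_0<N/2$.

We list all cases. In types L and L′, write $b_0=(x,x')$ for the two components. In type L these are maps $x:F^2\to F^n$ and $x':F^n\to F^2$ with $x'x=0$.

* If $b_0=0$, take $u=1$. Then $w_0=0$. This is the only case in type S with $R=\mathbb D$.
* In type L or L′, suppose that one component vanishes. Take $u$ central, scaling the other component by $z^{-1}$. Then $\gamma$ fixes the orbit pointwise, so $w_0=0$. This completes type L′.
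* In type L, the remaining case is, up to symmetry, $\operatorname{rk}x'=1$ and $\operatorname{rk}x=r\ge1$. Give $u$ weight $-1$ on $\ker x'$ and weight $1$ on a complementary line. The orbit is open in the subvariety of $(F^n)^r\times(F^n)^*$ where the covector kills the $r$ vectors. The ambient weights sum to $2r+2(n-1)$, and the $r$ equations each have weight 2. So $w_0=2n-2<2n=N/2$.
* In type U, the remaining case is that the image of $b_0$ is an isotropic line. Give $u$ weight $-1$ on this line, weight $1$ on a dual isotropic line, and weight $0$ on the orthogonal complement of their sum. The orbit is the punctured null cone of $V_1$. The weights of $\gamma$ on $V_1$ sum to $2n$, and the equation of the cone has weight 2. So $w_0=2n-2<N/2$.
* In split type S, the remaining case is that $b_0$ is a rank-one map $F^4\to F^2$, with $U=\mathrm{SL}_2(F)$. Give $u$ weight $-1$ on its image and weight $1$ on a complement. The orbit is $F^2\setminus0$, with weights $0$ and $2$. So $w_0=2<4=N/2$.

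This proves the claim.

Since $U$ preserves $q$, the weights of $\gamma$ on $\mathcal B$ sum to $N$. Let $\mathfrak s$ be a $\gamma$-stable complement to $T_{b_0}(Ub_0)$ in $\mathcal B$. Its weights sum to $N-w_0>N/2$.

By (P), $T$ restricts near $(m_0,b_0)$ to a nonzero generalized function $T_{\mathfrak s}$ on $M\times(b_0+\mathfrak s)$. It satisfies $T_{\mathfrak s}\circ\gamma(a)=c\,T_{\mathfrak s}$, and it is supported on $M\times Z'$, where $Z'=Z\cap(b_0+\mathfrak s)$.

Inside $Z$, the submanifold $Z'$ is complementary at $b_0$ to the fibre $Ub_0$. So $b\mapsto\ker b$ is injective on $Z'$ near $b_0$. The map $\gamma(a)$ preserves $Z'$ and preserves kernels, so it fixes $Z'$ pointwise near $b_0$.

Thus $T_{\mathfrak s}$ is supported where all coordinates of positive weight on $\mathfrak s$ vanish. By (D),
$$|c|\ge\rho^{-(N-w_0)}>\rho^{-N/2},$$
which contradicts (4). ∎

Lemmas 7 and 9 give $\mathcal T=0$. This proves Theorem 2. ∎

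## 7. Proof of Theorem 1

Put $\Pi=\pi\boxtimes\tau$ and $m(\Pi)=\dim\operatorname{Hom}_H(\Pi,\mathbb C)$. We use the Gelfand–Kazhdan criterion ([Pr, Lemma 4.2]; for Archimedean fields, [AG, §8] or [SZ3]). It states that if an anti-involution preserving $H$ fixes all $H$-bi-invariant tempered distributions, then
$$m(\Pi)\,m(\Pi^\vee)\le1 .$$
Theorem 2 supplies the hypothesis.

The automorphism $\theta(g)=\sigma(g)^{-1}$ preserves $H$. So it suffices to prove that $\Pi^\vee\cong\Pi\circ\theta$ whenever $m(\Pi)\ne0$, for then $m(\Pi)^2\le1$. For each factor of $\Pi$, this isomorphism is equivalent to the $\sigma$-invariance of its character.

**The factor $\tau$.** The map $k\mapsto(\lambda(k),k)$ embeds $K$ as a closed submanifold of $F^\times\times\operatorname{End}_RW$. So the character of $\tau$ is $\sigma$-invariant by Lemma 3.

**The factor $\pi$ when $R\ne\mathbb D$.** Here $\sigma$ preserves every conjugacy class of $\mathcal G$.

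In types L and L′, conjugacy can be tested over $\overline F$, where $\sigma$ is transposition up to an inner automorphism.

In type U and split type S, [RV, Theorem A] writes $g=g_1g_2$, with $g_1$ an anti-unitary involution and $g_2^2=\lambda(g)$. Then $g_1gg_1^{-1}=g^*$. In the symplectic case $g_1\in\mathcal G$. In the unitary case, $g_1$ followed by coordinatewise conjugation lies in $\mathcal G$ and conjugates $g$ to $\sigma(g)$.

Hence the character of $\pi$ is $\sigma$-invariant. This follows from Harish-Chandra's regularity theorem for Archimedean $F$, and from [BZ, Theorems 6.13 and 6.15] otherwise. See also [RV, Theorem B].

**The factor $\pi$ when $R=\mathbb D$.** Here we use Theorem 2 a second time. The group $U$ is compact. Let $e_U$ be the projection onto $U$-fixed vectors. It is nonzero on $\pi$ because $m(\Pi)\ne0$. Consider the tempered distribution
$$\Theta_\pi(\phi)=\operatorname{trace}\big(\pi(\phi)e_U\big)$$
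on $\mathcal G$. It is $U$-bi-invariant, and it is invariant under conjugation by $H$ because $U$ is normal in $H$.

Define $T(g,\kappa(h))=\Theta_\pi(h^{-1}g)$, and extend $T$ by zero outside $\mathcal G\times\kappa(H)$. This is a well-defined $H$-bi-invariant tempered generalized function on $X$. By Theorem 2 it is $\sigma$-invariant. This says $\Theta_\pi\circ\sigma=\Theta_\pi$, that is, $\Theta_{\pi'}=\Theta_\pi$ for $\pi'=\pi^\vee\circ\theta$.

Choose $v\in\pi$ and $v^\vee\in\pi^\vee$, both finite under a maximal compact subgroup, with $\langle e_Uv,v^\vee\rangle\ne0$. If $\pi'\not\cong\pi$, the Jacobson density theorem for the Hecke algebra gives a test function $\phi$ with $\pi(\phi)=v\otimes v^\vee$ and $\pi'(\phi)=0$. Then $\Theta_\pi(\phi)\ne0=\Theta_{\pi'}(\phi)$, a contradiction. So $\pi'\cong\pi$.

This completes the proof of Theorem 1. ∎
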